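\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gammatilde}{\widetilde{\Gamma}}
\def\Iso{\mathop{\rm Iso}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ad{\mathop{\rm Ad}\nolimits}
\newcommand{\pf}{{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Uniformly distributed measures without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

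\begin{abstract}
We study submanifolds of Euclidean spaces for which the volume inside a ball centred on the submanifold depends only on the radius. Connected curves with this property are known to be homogeneous. In every dimension $n\geq 3$, we construct compact connected real analytic examples whose isometry group is trivial. They occur in families with arbitrarily many parameters and a common volume function. We also obtain unbounded aperiodic examples.
\end{abstract}

\section{Introduction}

\subsection{Uniformly distributed measures}

In \cite{Christensen}, J.~P.~R.~Christensen studied an analogue of Haar measure which makes sense without a group. A non-zero Radon measure $\mu$ on $\R^d$ is called uniformly distributed if there exists a function $f$ such that
\[
 \mu\bigl(B(x,s)\bigr)=f(s)
\]
for any point $x$ of the support and any $s>0$. We call $f$ the distribution function. The obvious examples are the homogeneous measures, i.e., the measures invariant under a group of Euclidean motions which is transitive on the support.

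The special case $f(s)=cs^n$, called the $n$-uniform case, plays a central role in the rectifiability theorem of D.~Preiss \cite{Preiss}. For general $f$, B.~Kirchheim and Preiss \cite{Kirchheim-Preiss} proved that the support is a real analytic variety. If it is bounded, then it is algebraic and contained in a sphere. The classification is open, and few examples are known. (See the discussions in \cite{Engelstein-Guillen,Laurain-Petrache}.)

\subsubsection{The question of homogeneity}

The basic issue in the classification is how much symmetry follows from the definition. Kirchheim and Preiss proved that uniformly distributed measures are homogeneous on $\R$, and also on $\R^2$ if the support is bounded. P.~Laurain and M.~Petrache \cite{Laurain-Petrache} proved the homogeneity in any codimension when the support is a connected curve.

Inhomogeneous examples are given by the cone $x_4^2=x_1^2+x_2^2+x_3^2$ \cite{Kowalski-Preiss,Preiss} and by the $3$-uniform cones of A.~D.~Nimer \cite{Nimer}. More are obtained by taking products and spherical sections. But, these cones are singular, and they are still invariant under $SO(3)$. So, it is natural to ask the following.
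\begin{itemize}
\item Does the theorem of Laurain and Petrache hold for smooth connected supports of a given dimension $n>1$?
\item Does a connected support of positive dimension always have some symmetry?
\end{itemize}
In this paper, we answer both questions negatively in every dimension $n\geq 3$.

\subsection{Main results}

Let $\Sigma$ be an $n$-dimensional submanifold which is closed as a subset of a Euclidean space. We say that $\Sigma$ is uniformly distributed if the restriction of the Hausdorff measure $\cH^n$ to $\Sigma$ is so. In this paper, isometries between subsets of Euclidean spaces always refer to the Euclidean distance. Recall that any isometry between two subsets of $\R^d$ extends to a Euclidean motion. Let $\Iso(\Sigma)$ denote the group of the isometries of $\Sigma$ onto itself.

\begin{thm}
\label{thm;compact}
Let $n\geq 3$ and $p\geq 1$. There exists a real analytic family of compact real analytic submanifolds $\Sigma_{\theta}$ of a Euclidean space, parameterized by a ball in $\R^p$, with the following property.
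\begin{itemize}
\item Each $\Sigma_{\theta}$ is diffeomorphic to $S^1\times\RP^{n-1}$, and it is uniformly distributed.
\item The distribution function is independent of $\theta$. It is equal to that of a homogeneous submanifold.
\item The group $\Iso(\Sigma_{\theta})$ is trivial for any $\theta$.
\item If $\theta\neq\theta'$, then $\Sigma_{\theta}$ and $\Sigma_{\theta'}$ are not isometric.
\end{itemize}
The same holds for $S^1\times S^{n-1}$, except that the groups $\Iso(\Sigma_{\theta})$ have order two.
\end{thm}

For unbounded supports, even periodicity can fail.

\begin{thm}
\label{thm;open}
For any $n\geq 3$, there exists a uniformly distributed real analytic submanifold $\Sigma$ diffeomorphic to $\R\times\RP^{n-1}$, such that (i) $\Sigma$ lies within a bounded distance from a line, (ii) $\Iso(\Sigma)$ is trivial.
\end{thm}

There is no local symmetry, either.

\begin{cor}
\label{cor;local}
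Let $\Sigma$ be any of the above submanifolds with trivial $\Iso(\Sigma)$. Then, any distance preserving map from a non-empty open subset of $\Sigma$ into $\Sigma$ is the inclusion.
\end{cor}

In dimension $n\geq 4$, the induced Riemannian metric need not be locally homogeneous.

\begin{prop}
\label{prop;curvature}
For any $n\geq 4$, there exists a compact uniformly distributed submanifold diffeomorphic to $(S^1)^{n-2}\times S^2$ whose scalar curvature is not constant.
\end{prop}

\begin{rem}
We do not settle the case $n=2$. See {\rm\S\ref{subsection;circles}} for the reason why our method stops there. Our measures are not $n$-uniform, and so we say nothing on the classification of $n$-uniform measures.
\hfill\qed
\end{rem}

\begin{rem}
In high dimensions, one can also answer the first question by using the inhomogeneous isoparametric hypersurfaces in {\rm\cite{FKM,Ozeki-Takeuchi}}. This follows easily from their standard properties, and we explain it in {\rm\S\ref{subsection;isoparametric}}. Those hypersurfaces have isometry groups of positive dimension, and hence they do not answer the second question.
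\hfill\qed
\end{rem}

\subsubsection{Idea of the proof}

Our submanifolds are swept out by the unit spheres of a family of linear subspaces $V_u$. We require that the orthogonal projection $V_v\to V_u$ is an orthogonal map multiplied by a number $\rho(u-v)$. Subspaces with such conformal projections are classical, and they are called isoclinic \cite{Wong}. The volume of a ball depends only on $\rho$, because the orthogonal factor disappears in the integration over the sphere. The isometry group depends on the orthogonal factor, too.

We prescribe the factor to be a rotation whose angle depends on $u-v$ and whose plane depends on $u+v$. The motion of the plane can be any trigonometric polynomial curve. We choose $\rho$ so that the prescribed inner products form a positive semidefinite kernel of finite rank, and then they are realized in a Euclidean space. Finally, we recover the curve of planes from the submanifold, and we choose a curve without symmetry.

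\section{Isoclinic families}
\label{section;isoclinic}

\subsection{The associated submanifolds}
\label{subsection;associated}

Let $k\geq 1$ and $r\geq 2$. Let $H$ be a finite dimensional Euclidean vector space. For a real analytic map $A:\R^k\to\Hom(\R^r,H)$, we set $M(u,v):=A(u)^TA(v)$. We call $M$ the kernel of $A$.

\begin{df}
We say that $A$ is an isoclinic family with modulus $\rho:\R^k\to\R_{\geq 0}$ if
\begin{equation}
\label{eq;isoclinic}
 M(u,u)=I,\qquad M(u,v)M(u,v)^T=\rho(u-v)^2I
\end{equation}
for any $u,v\in\R^k$.
\hfill\qed
\end{df}

We consider two cases.
\begin{description}
\item[(Open case)] We set $T:=\R^k$ and $\iota(u):=u$.
\item[(Closed case)] We assume that $A$ is periodic with respect to $\pi\Z^k$. We set $T:=\R^k/\pi\Z^k$ and $\iota(u):=(2e^{2iu_1},\ldots,2e^{2iu_k})\in\C^k$.
\end{description}
In both cases, we have $|\iota(u)-\iota(v)|=|\iota(u-v)-\iota(0)|$. We set $F_1:=S^{r-1}$ and $F_2:=S^{r-1}/\{\pm1\}$. For $m=1,2$, we define a map on $T\times F_m$ by
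\[
 \Phi(u,x):=\bigl(\iota(u),\,(A(u)x)^{\otimes m}\bigr).
\]
Each $A(u)$ is a linear isometric embedding. Hence, $\Phi$ is a proper real analytic embedding. Let $\Sigma^{(m)}(A)$ denote the image. Its dimension is $n=k+r-1$. For $P=(u,x)$ and $Q=(v,y)$ in $\R^k\times S^{r-1}$, we set
\[
 K(P,Q):=\langle A(u)x,A(v)y\rangle=\langle x,M(u,v)y\rangle.
\]
Then, we have
\begin{equation}
\label{eq;distance}
 |\Phi(P)-\Phi(Q)|^2=|\iota(u-v)-\iota(0)|^2+2-2K(P,Q)^m.
\end{equation}

\begin{lem}
\label{lem;uniform}
For an isoclinic family $A$, the submanifold $\Sigma^{(m)}(A)$ is uniformly distributed. In each of the two cases, the distribution function depends only on $(k,r,m,\rho)$. The measure $\cH^n$ corresponds to a constant multiple of the standard product measure on $T\times F_m$.
\end{lem}
\pf
Let $\mu$ be the push-forward by $\Phi$ of the standard product measure on $T\times S^{r-1}$. Fix $P=(u,x)$. By (\ref{eq;isoclinic}), the vector $M(u,v)^Tx$ has length $\rho(u-v)$. For each $v$, we rotate the variable $y$ so that $K(P,Q)=\rho(u-v)y_1$. By (\ref{eq;distance}), $\mu\bigl(B(\Phi(P),s)\bigr)$ is equal to the measure of
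\[
 \bigl\{(t,y)\in T\times S^{r-1}\,\big|\,
 |\iota(t)-\iota(0)|^2+2-2\rho(t)^my_1^m<s^2\bigr\}.
\]
It is a number $f_0(s)$ independent of $P$. The measure $\mu$ has a continuous positive density with respect to $\cH^n$. Its value at any point is $\lim_{s\to 0}f_0(s)/(\omega_ns^n)$, where $\omega_n$ is the volume of the unit ball in $\R^n$. Hence, the density is a constant determined by $f_0$.
\hfill\qed

\subsection{A construction}

\subsubsection{Statement}
\label{subsection;construction}

Suppose $r\geq 3$. For $a,b\in\R^r$, we set $a\wedge b:=ab^T-ba^T$. We regard the Grassmannian of oriented planes as
\[
 \cG:=\{a\wedge b\mid a,b\mbox{ are orthonormal}\}\subset\so(r).
\]
It is an adjoint orbit of $SO(r)$, with the connected stabilizer $SO(2)\times SO(r-2)$. We use the operator norm for matrices.

An exponential sum on $\R^k$ means a finite sum $\sum c_{\lambda}e^{i\langle\lambda,s\rangle}$ with $\lambda\in\R^k$. The vectors $\lambda$ such that $c_{\lambda}\neq 0$ are called the frequencies. Let $E\subset\R^k$ be a non-empty finite set such that $E=-E$. Let $\cL_E$ denote the set of the maps $\xi:\R^k\to\cG$ which are exponential sums with frequencies in $E$.

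We set $S:=\{\pm e_1,\pm3e_1\}\subset\R^k$, $\Lambda:=\{0\}\cup(S+E)$, $\ell:=|\Lambda|$ and $\epsilon:=(28\ell^4)^{-1}$. We define the following real valued functions on $\R^k$:
\[
 \sigma(t):=\sin(t_1)\sin(t_1-1)\sin(t_1+1),
\qquad
 \kappa(t):=\frac23+\frac{1}{3\ell}\sum_{\lambda\in\Lambda}e^{i\langle\lambda,t\rangle},
\qquad
 \rho:=\kappa^2+\epsilon^2\sigma^2.
\]
The function $\sigma$ is odd, its frequencies are in $S$, and $|\sigma|\leq 1$. The function $\kappa$ is even, and $1/3\leq\kappa\leq\kappa(0)=1$. For $\xi\in\cL_E$, we set
\begin{equation}
\label{eq;kernel}
 M_{\xi}(u,v):=\rho(t)I+2\epsilon\kappa(t)\sigma(t)\,\xi(s)+2\epsilon^2\sigma(t)^2\,\xi(s)^2,
\qquad t=u-v,\quad s=u+v.
\end{equation}
We also use (\ref{eq;kernel}) for $\xi=0$, i.e., $M_0(u,v)=\rho(u-v)I$. We shall prove the following proposition in \S\ref{subsection;conformality}--\S\ref{subsection;positivity}.

\begin{prop}
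\label{prop;construction}
There exists a Euclidean vector space $H$ of dimension $r|\Lambda+\Lambda|$ such that, for any $\xi\in\cL_E\cup\{0\}$, the function $M_{\xi}$ is the kernel of an isoclinic family $A_{\xi}$ in $H$ with modulus $\rho$. The family $A_{\xi}$ depends real analytically on the coefficients of $\xi$. If $\Lambda\subset(2\Z)^k$, it is periodic with respect to $\pi\Z^k$.
\end{prop}

We set $\Sigma^{(m)}_{\xi}:=\Sigma^{(m)}(A_{\xi})$. By (\ref{eq;distance}), the maps $(u,x)\mapsto(u+\tau,ax)$ $(\tau\in\R^k,\ a\in O(r))$ are isometries of $\Sigma^{(m)}_0$. Together with Lemma \ref{lem;uniform}, we obtain the following.

\begin{cor}
\label{cor;same-function}
The submanifolds $\Sigma^{(m)}_{\xi}$ $(\xi\in\cL_E)$ are uniformly distributed. They have the same distribution function as the homogeneous submanifold $\Sigma^{(m)}_0$.
\hfill\qed
\end{cor}

\subsubsection{Conformality}
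\label{subsection;conformality}

Because $\sigma$ is odd and $\xi(s)$ is skew-symmetric, we have $M_{\xi}(v,u)=M_{\xi}(u,v)^T$. We also have $M_{\xi}(u,u)=I$. The matrix $M_{\xi}(u,v)$ preserves the orthogonal decomposition of $\R^r$ into the kernel and the image of $\xi(s)$. On the kernel, it is $\rho(t)I$. On the image, $\xi(s)$ is an orthogonal complex structure, and
\[
 M_{\xi}(u,v)=\kappa^2-\epsilon^2\sigma^2+2\epsilon\kappa\sigma\,\xi(s)
 =\bigl(\kappa+\epsilon\sigma\,\xi(s)\bigr)^2.
\]
It is the multiplication by a complex number of absolute value $\rho(t)$. Hence, $M_{\xi}$ satisfies (\ref{eq;isoclinic}).

\subsubsection{Positivity}
\label{subsection;positivity}

We set $\Lambda_2:=\Lambda+\Lambda$. The function $\sigma(u-v)\xi(u+v)$ is a linear combination of $e^{i\langle\beta+\gamma,u\rangle-i\langle\beta-\gamma,v\rangle}$ for $\beta\in S$ and $\gamma\in E$, and we have $\beta\pm\gamma\in\Lambda$. We also have $S+S\subset\Lambda_2$, because $\beta+\beta'=(\beta+\gamma)+(\beta'-\gamma)$. Hence, there exists a unique expression
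\[
 M_{\xi}(u,v)=\sum_{\lambda,\nu\in\Lambda_2}C_{\lambda\nu}\,
 e^{i\langle\lambda,u\rangle-i\langle\nu,v\rangle}
\]
with complex $(r\times r)$-matrices $C_{\lambda\nu}$. Because $M_{\xi}$ is real and $M_{\xi}(v,u)=M_{\xi}(u,v)^T$, the block matrix $C=(C_{\lambda\nu})$ is Hermitian, and $C_{-\lambda,-\nu}=\overline{C_{\lambda\nu}}$.

\begin{lem}
$C$ is positive definite.
\end{lem}
\pf
We have the decomposition $C=C'+C''$ corresponding to
\[
 M_{\xi}=\kappa^2I+\Bigl(2\epsilon\kappa\sigma\,\xi+\epsilon^2\sigma^2(I+2\xi^2)\Bigr).
\]
Every element of $\Lambda_2$ occurs in $\kappa^2$ with a coefficient at least $(3\ell)^{-2}$. So, $C'$ is diagonal, and $C'\geq(9\ell^2)^{-1}I$. Because $I+2\xi^2$ is orthogonal, the norm of the second term is at most $2\epsilon+\epsilon^2\leq3\epsilon$ at any $(u,v)$. The block $C''_{\lambda\nu}$ is the mean value over $\R^{2k}$ of this term multiplied by $e^{-i\langle\lambda,u\rangle+i\langle\nu,v\rangle}$. Hence, $\|C''_{\lambda\nu}\|\leq 3\epsilon$. We obtain
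\[
 \|C''\|\leq 3\epsilon|\Lambda_2|\leq\frac{3}{28\ell^2}<\frac{1}{9\ell^2},
\]
which implies the positivity.
\hfill\qed

\vspace{.1in}
We set $H:=\{w\in(\C^r)^{\Lambda_2}\mid w_{-\nu}=\overline{w_{\nu}}\}$. Its real dimension is $r|\Lambda_2|$, and the standard Hermitian product is real on $H$. The matrix $C$ preserves $H$. The positive square root $C^{1/2}$ is a real polynomial in $C$, and hence it also preserves $H$. We define
\[
 A_{\xi}(u)x:=C^{1/2}\bigl(e^{-i\langle\nu,u\rangle}x\bigr)_{\nu\in\Lambda_2}\in H.
\]
Then, we have $\langle A_{\xi}(u)x,A_{\xi}(v)y\rangle=\langle x,M_{\xi}(u,v)y\rangle$. The matrix $C$ is polynomial in the coefficients of $\xi$, and the square root is real analytic on positive definite matrices. The claim on periodicity is clear from the formula. This completes the proof of Proposition \ref{prop;construction}.
\hfill\qed

\section{Isometries}
\label{section;isometries}

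\subsection{Statement}

In \S\ref{section;isometries} and \S\ref{section;curves}, we assume $k=1$ and $r=n\geq 3$. In the closed case, we also assume that $E$ consists of odd integers, so that $\Lambda\subset2\Z$.

\begin{prop}
\label{prop;isometries}
Let $\xi,\xi'\in\cL_E$ and $m\in\{1,2\}$. In both the open case and the closed case, any isometry $\varphi$ of $\Sigma^{(m)}_{\xi}$ onto $\Sigma^{(m)}_{\xi'}$ is induced by a map $(u,x)\mapsto(\eta u+\tau,ax)$, where $\eta=\pm1$, $\tau\in\R$ and $a\in O(n)$ satisfy
\begin{equation}
\label{eq;equivalence}
 \xi'(\eta s+2\tau)=\eta\,a\,\xi(s)\,a^{-1}\qquad(s\in\R).
\end{equation}
\end{prop}

We identify both submanifolds with $T\times F_m$. The functions $K$ for $\xi$ and $\xi'$ are denoted by $K_{\xi}$ and $K_{\xi'}$. Note that $\varphi$ is a real analytic diffeomorphism, because it is the restriction of a Euclidean motion.

\subsection{Proof of Proposition \ref{prop;isometries}}

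\subsubsection{The base}

\begin{lem}
We have $u\circ\varphi=\eta u+\tau$ in $T$, for some $\eta=\pm1$ and $\tau$.
\end{lem}
\pf
In the open case, both submanifolds are unbounded, and they lie at distance $1$ from the $u$-axis. Hence, the linear part of a Euclidean motion extending $\varphi$ preserves the axis and its orthogonal complement. The claim follows.

Let us consider the closed case. We equip $T\times F_m$ with the normalized product measure, which is preserved by $\varphi$ according to Lemma \ref{lem;uniform}. Let $R_{\xi}$ be the self-adjoint operator on the real space $L^2(T\times F_m)$ with the integral kernel
\[
 5-\tfrac12|\Phi(P)-\Phi(Q)|^2=4\cos2(u-v)+K_{\xi}(P,Q)^m.
\]
We have $\varphi^{\ast}\circ R_{\xi'}=R_{\xi}\circ\varphi^{\ast}$. Let $V$ be the span of $\cos2u$ and $\sin2u$. The first term on the right hand side gives twice the orthogonal projection onto $V$. The second term is a positive semidefinite kernel bounded by $1$ in absolute value, and so it gives an operator between $0$ and $1$. This operator preserves $V$, because the integral of $K_{\xi}^m$ with respect to $y$ is a constant multiple of $\rho(u-v)^m$. Hence, $R_{\xi}$ preserves $V$ and $V^{\perp}$, and we have $R_{\xi}\geq 2$ on $V$ and $R_{\xi}\leq 1$ on $V^{\perp}$.

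The same holds for $R_{\xi'}$. Therefore, $\varphi^{\ast}$ induces an orthogonal transformation of $V$. Because $\cos2u$ and $\sin2u$ are orthogonal and have the same norm, the map $(\cos2u,\sin2u)\circ\varphi$ is the composite of $(\cos2u,\sin2u)$ and an element of $O(2)$. It implies the claim.
\hfill\qed

\subsubsection{The fibers}

Because $n\geq3$, the universal covering of $T\times F_m$ is $\R\times S^{n-1}$. We lift $\varphi$ to a real analytic map $\widetilde{\varphi}(u,x)=(\eta u+\tau,\psi(u,x))$ with $\tau\in\R$. By (\ref{eq;distance}), we have
\[
 K_{\xi'}\bigl(\widetilde{\varphi}(P),\widetilde{\varphi}(Q)\bigr)^m=K_{\xi}(P,Q)^m.
\]
If two real analytic functions on a connected manifold have the same square, they are equal up to a constant sign. Both functions are $1$ at $P=Q$. So, the equality holds without the exponent $m$.

By setting $u=v$, we see that $\psi(u,\cdot)$ preserves the inner products. Hence, $\psi(u,x)=a(u)x$ for a continuous map $a:\R\to O(n)$, and
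\begin{equation}
\label{eq;gauge}
 M_{\xi'}(\eta u+\tau,\eta v+\tau)=a(u)\,M_{\xi}(u,v)\,a(v)^{-1}.
\end{equation}
Suppose $u-v\in\{1,\pi\}$. Then $\sigma(u-v)=0$, and both kernels in (\ref{eq;gauge}) are equal to the non-zero scalar matrix $\kappa(u-v)^2I$. We obtain $a(v+1)=a(v+\pi)=a(v)$ for any $v$. Because $\Z+\pi\Z$ is dense in $\R$, the map $a$ is constant.

The skew-symmetric part of (\ref{eq;gauge}) is now
\[
 2\epsilon\kappa(t)\,\eta\,\sigma(t)\,\xi'(\eta s+2\tau)
 =2\epsilon\kappa(t)\sigma(t)\,a\,\xi(s)\,a^{-1}.
\]
Here, $t=u-v$ and $s=u+v$ are independent variables. We choose $t$ such that $\sigma(t)\neq0$, and we obtain (\ref{eq;equivalence}).
\hfill\qed

\section{Curves without symmetry}
\label{section;curves}

\subsection{Preliminary}

We set
\[
 \Gammatilde:=\bigl(O(n)/\{\pm I\}\bigr)\times\{u\mapsto\eta u+\tau\mid\eta=\pm1,\ \tau\in\R\}.
\]
For $\gamma=(\pm a,\eta,\tau)\in\Gammatilde$ and a bounded continuous map $\xi:\R\to\so(n)$, let $\gamma\xi$ be the map $\xi'$ determined by (\ref{eq;equivalence}). It is a linear action which preserves the supremum norm $\|\cdot\|_{\infty}$. Let $\Gamma$ be the quotient of $\Gammatilde$ by the group $\pi\Z$ of the translations with $\tau\in\pi\Z$. It is a compact Lie group, and it acts continuously on the space of $2\pi$-periodic continuous maps.

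\begin{lem}
\label{lem;stability}
Let $\xi$ be a $2\pi$-periodic continuous map whose stabilizer in $\Gamma$ is trivial. There exists $\delta>0$ such that, for any bounded continuous $\xi'$ with $\|\xi'-\xi\|_{\infty}<\delta$, the stabilizer of $\xi'$ in $\Gammatilde$ is contained in $\pi\Z$.
\end{lem}
\pf
We take a small open neighbourhood $W$ of the identity in $\Gamma$ which contains no non-trivial subgroup. By compactness, there exists $\delta>0$ such that $\|\gamma\xi-\xi\|_{\infty}\geq2\delta$ for any $\gamma\in\Gamma\setminus W$. If $\gamma\in\Gammatilde$ fixes $\xi'$, then $\|\gamma\xi-\xi\|_{\infty}<2\delta$. Hence, the image of the stabilizer in $\Gamma$ is a subgroup contained in $W$.
\hfill\qed

\vspace{.1in}
We shall use the following approximation theorem \cite[Proposition 3.5.3]{Pressley-Segal}. For a compact connected semisimple matrix group, the loops whose entries are trigonometric polynomials are dense in the smooth loops. In particular, for $n\geq3$, any continuous $\pi$-periodic map $\R\to SO(n)$ is a uniform limit of $SO(n)$-valued exponential sums with frequencies in $2\Z$.

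\subsection{A periodic curve}

\begin{lem}
\label{lem;periodic}
There exists an exponential sum $\xi_0:\R\to\cG$ such that (i) the frequencies are odd integers, (ii) the values span $\so(n)$, (iii) the stabilizer in $\Gamma$ is trivial.
\end{lem}
\pf
We first construct a continuous curve. We take $n(n-1)/2\geq3$ disjoint closed intervals $I_{jl}\subset(0,\pi)$ $(1\leq j<l\leq n)$ whose lengths are positive and mutually distinct. Because $\cG$ is a connected manifold of positive dimension with $\cG=-\cG$, there exists a continuous map $\xi_{\ast}:\R\to\cG$ satisfying the following conditions.
\begin{itemize}
\item $\xi_{\ast}(s+\pi)=-\xi_{\ast}(s)$, and $\xi_{\ast}=e_j\wedge e_l$ on $I_{jl}$.
\item The maximal intervals of positive length on which $\xi_{\ast}$ is constant are exactly the translates of the $I_{jl}$ by $\pi\Z$.
\end{itemize}
Suppose that $(\pm a,\eta,\tau)$ fixes $\xi_{\ast}$. The map $s\mapsto\eta s+2\tau$ on the circle $\R/\pi\Z$ preserves each $I_{jl}$. It fixes at least three midpoints, and so it is the identity. Thus, we have $\eta=1$ and $2\tau=N\pi$ for an integer $N$. The values of $\xi_{\ast}$ span $\so(n)$, and hence $\Ad(a)=(-1)^N$ on $\so(n)$. Because $\so(n)$ is not abelian, $-1$ is not an automorphism. So, $N$ is even, and $a$ commutes with $\so(n)$, i.e., $a=\pm I$. Hence, the stabilizer of $\xi_{\ast}$ in $\Gamma$ is trivial.

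We set $\zeta(s):=e_1\wedge(\cos s\,e_2+\sin s\,e_3)$. It also satisfies $\zeta(s+\pi)=-\zeta(s)$. The set
\[
 \bigl\{(s,g)\in(\R/\pi\Z)\times SO(n)\,\big|\,\Ad(g)\zeta(s)=\xi_{\ast}(s)\bigr\}
\]
is a fiber bundle over a circle with connected fibers. So, it has a continuous section $g_{\ast}$. We approximate $g_{\ast}$ by an $SO(n)$-valued exponential sum $g_0$ with frequencies in $2\Z$, and we set $\xi_0:=\Ad(g_0)\zeta$. It satisfies (i). If the approximation is sufficiently close, (ii) holds, and (iii) follows from Lemma \ref{lem;stability}.
\hfill\qed

\subsection{Deformations}

We fix $\xi_0$ as in Lemma \ref{lem;periodic}. Let $D$ be its largest frequency. We set $J:=e_1\wedge e_2$ and $X:=e_1\wedge e_3$. For $\lambda>0$ and $\theta\in\R$, we set
\[
 g_{\lambda,\theta}(s):=e^{\theta X}e^{\lambda sJ}e^{-\theta X}e^{-\lambda sJ}\in SO(n).
\]
It is an exponential sum with frequencies in $\{0,\pm\lambda,\pm2\lambda\}$. Its coefficients are real analytic in $\theta$, and $g_{\lambda,0}=I$. Let $Y_{\lambda}$ denote the derivative of $\Ad(g_{\lambda,\theta})\xi_0$ with respect to $\theta$ at $\theta=0$.

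\begin{lem}
\label{lem;frequency}
If $\lambda>2D$, then $Y_{\lambda}\neq0$, and its largest frequency is $\lambda+j$ for an integer $j$ with $|j|\leq D$.
\end{lem}
\pf
We have $e^{tJ}Xe^{-tJ}=e^{it}Z+e^{-it}\overline{Z}$ for a non-zero $Z\in\so(n)\otimes\C$. Hence,
\[
 Y_{\lambda}(s)=[X,\xi_0(s)]-e^{i\lambda s}[Z,\xi_0(s)]-e^{-i\lambda s}[\overline{Z},\xi_0(s)].
\]
The frequencies of the three terms lie in disjoint intervals. The second term is not zero, because the values of $\xi_0$ span $\so(n)$, and the center of $\so(n)\otimes\C$ is trivial.
\hfill\qed

\subsection{Proof of the main results}

\subsubsection{Proof of Theorem \ref{thm;compact}}

We set $q:=p+\dim\Gamma$ and $\lambda_j:=4Dj$ $(j=1,\ldots,q)$. For $\theta\in\R^q$, we set
\[
 \xi_{\theta}:=\Ad\bigl(g_{\lambda_1,\theta_1}\cdots g_{\lambda_q,\theta_q}\bigr)\xi_0.
\]
Because the $\lambda_j$ are even, there exists a finite set $E=-E$ of odd integers such that $\xi_{\theta}\in\cL_E$ for any $\theta$. Let $V_E$ be the finite dimensional vector space of all $\so(n)$-valued exponential sums with frequencies in $E$. By Lemma \ref{lem;frequency}, the largest frequencies of $Y_{\lambda_1},\ldots,Y_{\lambda_q}$ are mutually distinct. Hence, the map $\R^q\to V_E$ given by $\theta\mapsto\xi_{\theta}$ is an immersion at $0$.

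The group $\Gamma$ acts linearly on $V_E$. Let $V_E^{\circ}$ be the set of the points with trivial stabilizer. It contains $\xi_0$, and it is open by Lemma \ref{lem;stability}. Because $\Gamma$ is compact, $V_E^{\circ}/\Gamma$ is a manifold, and the projection is a submersion whose fibers have dimension $\dim\Gamma$. So, the rank of the map $\theta\mapsto[\xi_{\theta}]\in V_E^{\circ}/\Gamma$ at $0$ is at least $p$. We can choose a small ball $U$ around $0$ in a $p$-dimensional subspace of $\R^q$, such that $\xi_{\theta}\in V_E^{\circ}$ for $\theta\in U$, and that this map is injective on $U$.

We set $\Sigma_{\theta}:=\Sigma^{(m)}_{\xi_{\theta}}$ $(\theta\in U)$ in the closed case, where $m=2$ for $S^1\times\RP^{n-1}$ and $m=1$ for $S^1\times S^{n-1}$. It is a real analytic family by Proposition \ref{prop;construction}. The first two claims follow from Corollary \ref{cor;same-function}. By Proposition \ref{prop;isometries}, an isometry of $\Sigma_{\theta}$ onto $\Sigma_{\theta'}$ gives $\gamma\in\Gamma$ such that $\gamma\xi_{\theta}=\xi_{\theta'}$. By our choice of $U$, we have $\theta=\theta'$ and $\gamma=1$. So, the isometry is $(u,x)\mapsto(u,\pm x)$. If $m=2$, it is the identity. If $m=1$, both signs give isometries by (\ref{eq;distance}).
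\hfill\qed

\subsubsection{Proof of Theorem \ref{thm;open}}

We take an irrational number $\lambda>2D$, and we set $\xi:=\Ad(g_{\lambda,\theta})\xi_0$ for a small $\theta\neq0$. By Lemma \ref{lem;frequency}, $\xi$ has an irrational frequency. By Lemma \ref{lem;stability}, any element of its stabilizer in $\Gammatilde$ is a translation with $\tau\in\pi\Z$. Then, $2\tau$ is a period of $\xi$. If $\tau\neq0$, all frequencies of $\xi$ would be rational. Hence, the stabilizer is trivial.

Let $E$ be the set of the frequencies of $\xi$. We set $\Sigma:=\Sigma^{(2)}_{\xi}$ in the open case. It lies at distance $1$ from the $u$-axis. It is uniformly distributed by Corollary \ref{cor;same-function}, and $\Iso(\Sigma)$ is trivial by Proposition \ref{prop;isometries}.
\hfill\qed

\subsubsection{Proof of Corollary \ref{cor;local}}

We extend the given map to a Euclidean motion $g$. Let $O$ be the interior of $g(\Sigma)\cap\Sigma$ in $g(\Sigma)$. It is not empty. Let $z\in g(\Sigma)$ be a point of the closure of $O$. We have $z\in\Sigma$. Local analytic equations of $\Sigma$ at $z$ vanish on a non-empty open subset of a small connected neighbourhood of $z$ in $g(\Sigma)$. So, they vanish on that neighbourhood, i.e., $z\in O$. By connectedness, we obtain $g(\Sigma)\subset\Sigma$. Then, $g(\Sigma)$ is open and closed in $\Sigma$, and hence $g(\Sigma)=\Sigma$. Because $\Iso(\Sigma)$ is trivial, $g$ is the identity on $\Sigma$.
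\hfill\qed

\begin{example}
If we need only the finiteness of the isometry group, no approximation is required. Let $n=3$. We identify $\so(3)$ with $\R^3$, and $\cG$ with the unit sphere. We take
\[
 \xi(s)=(\cos s,\ \sin s\cos2s,\ \sin s\sin2s),\qquad E=\{\pm1,\pm3\}.
\]
Then, $|\Lambda+\Lambda|=13$, and the closed case gives a uniformly distributed $S^1\times S^2$ in $\R^{41}$. Any symmetry in {\rm(\ref{eq;equivalence})} preserves $|d\xi/ds|^2=1+4\sin^2s$, and so $2\tau\in\pi\Z$. The values of $\xi$ span $\R^3$, and so $(\eta,\tau)$ determines $\pm a$. Hence, the isometry group is finite.
\hfill\qed
\end{example}

\section{Complements}

\subsection{Proof of Proposition \ref{prop;curvature}}

Products of uniformly distributed measures are uniformly distributed, by Fubini's theorem. By taking products with round circles, we may assume $n=4$. We apply \S\ref{subsection;construction} to $k=2$, $r=3$ and
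\[
 \xi(s_1,s_2)=(\cos s_1,\ \sin s_1\cos2s_2,\ \sin s_1\sin2s_2),
\]
with $E=\{\pm1\}\times\{0,\pm2\}$. We have $\Lambda\subset(2\Z)^2$. Let us compute the metric induced on $\Sigma^{(1)}_{\xi}$ in the closed case. We set $A:=A_{\xi}$ and $\omega:=A^TdA$. By differentiating (\ref{eq;kernel}) with respect to $v$ at $v=u$, we obtain
\[
 \omega=-2\epsilon\,\partial_1\sigma(0)\,\xi(2u)\,du_1=2\epsilon\sin^2(1)\,\xi(2u)\,du_1.
\]
By (\ref{eq;isoclinic}), we have $|(I-A(v)A(v)^T)A(u)x|^2=1-\rho(u-v)^2$ for any unit vector $x$. By comparing the second order terms at $u=v$, we see that $|(I-AA^T)(dA)x|^2$ is a quadratic form $h$ in $du$ with constant coefficients. Hence, the induced metric is
\[
 16|du|^2+h+|dx+\omega x|^2.
\]
It is the connection metric on a bundle of unit spheres over a flat torus. The projection is a Riemannian submersion with totally geodesic fibers. The curvature of the connection is $d\omega$, which is a non-zero constant multiple of $(\partial_2\xi)(2u)\,du_1\wedge du_2$. By O'Neill's formula \cite[Chapter 9]{Besse}, the scalar curvature at $(u,x)$ is $2-c\,|(\partial_2\xi)(2u)\,x|^2$ for a constant $c>0$. The map $\partial_2\xi$ is not zero, and any element of $\so(3)$ has a non-zero kernel. Hence, the scalar curvature is not constant.
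\hfill\qed

\subsection{Families of circles}
\label{subsection;circles}

Let us explain why the method does not give surfaces. Let $A$ be an isoclinic family with $k=1$ and $r=2$, whose kernel $M$ is an exponential sum. By (\ref{eq;isoclinic}) and analyticity, we have $\det M=\rho(u-v)^2$. So, $M$ is the multiplication by a complex valued exponential sum $g(u,v)$ such that $g\overline{g}=\rho(u-v)^2$. The convex hull of the frequencies is additive with respect to products. Hence, the frequencies of $g$ lie on a line parallel to $(1,-1)$, i.e., $g(u,v)=e^{i\alpha u}g_1(u-v)$. Because $g(u,u)=1$, we have $\alpha=0$. Then, the translations of $u$ and the rotations of $x$ are isometries, and the surface is homogeneous.

\subsection{Isoparametric hypersurfaces (Appendix)}
\label{subsection;isoparametric}

The codimension of our examples is large. Because bounded supports lie in spheres, a compact uniformly distributed hypersurface of $\R^d$ $(d\geq2)$ is a sphere. Let us observe that homogeneity already fails in codimension two. The argument rests on the familiar compatibility of the Laplacian with the leaves; see \cite{Lytchak-Radeschi} for a more general setting.

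Let $\Sigma\subset S^{d-1}$ be a compact connected isoparametric hypersurface. By M\"unzner's theorem \cite{Muenzner}, it is a regular level set of a polynomial function $F$ on $S^{d-1}$ such that $|\nabla F|^2$ and $\Delta F$ are polynomials in $F$.

\begin{prop}
$\Sigma$ is uniformly distributed.
\end{prop}
\pf
The space $\R[F]$ consists of finite sums of spherical harmonics, and it is preserved by $\Delta$. Hence, it is preserved by the projection onto the harmonics of each degree. Let $\mu$ be the volume measure of $\Sigma$. Because $|\nabla F|$ is constant on $\Sigma$, the coarea formula and the Weierstrass approximation theorem imply that $\mu$ is a weak limit of elements of $\R[F]$. So, each harmonic component of $\mu$ is constant on $\Sigma$. By the Funk--Hecke formula, the functions $\int\langle x,y\rangle^j\,d\mu(y)$ $(j\geq0)$ are finite linear combinations of these components. Therefore, the moments of $\langle x,\cdot\rangle$ with respect to $\mu$ are independent of $x\in\Sigma$. They determine its distribution, and hence the measures of the balls with center $x$.
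\hfill\qed

\vspace{.1in}
In particular, the inhomogeneous isoparametric hypersurfaces of Ozeki and Takeuchi \cite{Ozeki-Takeuchi} and of Ferus, Karcher and M\"unzner \cite{FKM} are uniformly distributed.

\end{document}
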